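# Synchronization of Integrate and Fire oscillators of arbitrary concavity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ identical Integrate and Fire oscillators with global additive pulses and absorption. Their evolution function is the logarithmic one of Mirollo and Strogatz, curved in the direction that opposes synchronization. The initial phases are drawn independently from the asynchronous state, which is stable in the mean-field limit. We prove that, however large the concavity, the population synchronizes completely within $O(\ln N)$ periods with a probability bounded below independently of $N$. With probability close to one, nearly all the oscillators belong by then to groups of macroscopic size. The order $\ln N$ is optimal.

## 1 Introduction

Fireflies, pacemaker cells and neurons can build a common rhythm by exchanging brief pulses. The usual model of such a population is an assembly of Integrate and Fire (IF) oscillators, whose states rise along a curve $E(\phi)$ and are reset at a threshold. Mirollo and Strogatz [1] proved that identical oscillators with global excitatory coupling almost always synchronize if $E''<0$.

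Bottani [2] proposed that this condition is unnecessary when pulses add up, because large synchronized groups then capture smaller ones. We follow his terminology and call oscillators with $E''>0$ *concave*; many later papers call them convex. For $E=\phi^a$, his comparison with linear oscillators requires $a-1=O(1/N)$. At fixed concavity he estimated the probability of synchronization by assuming that the system reaches two groups with a uniformly distributed size difference. He supported this estimate by simulations with $N\le2000$.

Later results on concave oscillators mostly describe obstacles to synchronization. Synchronization can fail on sets of positive measure [3], and there are stable clustered and splay states [4,5]. For the equation describing $N=\infty$, Mauroy and Sepulchre [6] and Carrillo *et al.* [7] proved convergence to the asynchronous state for a class of decreasing phase responses that includes the one used here. The growth of groups has been described by approximate rate equations [8,9]. Most recently, O'Keeffe [10] computed exact synchronization probabilities in a variant of the model, for all $N$ in the linear case but only for $N\le5$ in the concave case. We know of no proof that a large random population of fixed concavity synchronizes with non-vanishing probability.

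In this article we give such a proof for the logarithmic evolution functions, at every concavity, starting from the asynchronous state. The difficulty is that a concave group can absorb its follower only if it is larger by a definite factor. Groups of comparable sizes therefore lock, and growth could stop at any scale between $1$ and $N$. We show that it passes all these scales, in a bounded number of cycles per scale.

Section 2 derives an exact first return map and its deterministic consequences. Section 3 treats random initial phases and proves the theorem. Section 4 discusses its scope, and the appendices contain three technical proofs.

### 1.1 Models

Fix $0<\alpha<1$ and $\beta>0$. Each of the $N$ oscillators has a phase $\phi\in[0,1]$, which increases at unit speed, and a state
$$E(\phi)=-\frac1\beta\ln\big(1-(1-e^{-\beta})\phi\big).\tag{1}$$
The parameter $\beta$ measures the concavity. The coupling is that of [2]:

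1. An oscillator fires when its state reaches or exceeds $1$. It is reset to $0$ and adds $\alpha/N$ to the other states.
2. Further firings caused in this way form an instantaneous *avalanche*. Oscillators that have fired stay at $0$ until the avalanche ends.

The members of an avalanche form a *group* and remain in phase forever. Synchronization is *complete* when there is a single group.

Put $\gamma=\alpha\beta$, $\theta=e^{\gamma-\beta}<1$ and $v=(1-\theta)/(e^\gamma-1)$. The initial phases are independent, with density
$$\rho_*(\phi)=\frac{1-e^{-\beta}}{\gamma\,[\,1+v-(1-e^{-\beta})\phi\,]}.\tag{2}$$
This is the asynchronous state: the flux $(1+\alpha J/E')\rho_*$ is constant and equals the firing rate $J=(1-e^{-\beta})/(\gamma v)$. The density becomes uniform as $\beta\to0$.

**Theorem.** *For every $0<\alpha<1$ and $\beta>0$ there are constants $c,C>0$ with the following properties.*

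*(a) For all large $N$, synchronization is complete by time $C\ln N$ with probability at least $c$.*

*(b) For every $\delta>0$ there is $\lambda>0$ such that, for all large $N$, with probability at least $1-\delta$, at least $(1-\delta)N$ oscillators belong at time $C\ln N$ to groups of size at least $\lambda N$.*

*(c) With probability tending to one, no group has more than $N^{3/4}$ members before time $c\ln N$.*

Throughout, $N$ is large. The letters $c,C$ denote positive constants that depend only on $\alpha,\beta$ unless stated otherwise.

## 2 Concave oscillators

### 2.1 First return map

We use the notation
$$r=e^{\gamma/N},\quad h=r-1,\quad z_j=r^j,\quad Q=e^{-\gamma}=1/z_N,\quad \kappa=\frac1{1-\theta},\quad\bar\kappa=\lceil\kappa\rceil .$$
An interval of integers $[j,e)$ has *weight* $z_e-z_j$ and *reach*
$$\Phi(j,e)=z_j+\kappa(z_e-z_j)=z_e+(\kappa-1)(z_e-z_j).\tag{3}$$
The reach increases with $e$ and decreases with $j$. For integers $0\le i\le j$ and $m\ge0$,
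$$z_j-z_i\ge h(j-i),\qquad z_j-z_i\le \frac{h(j-i)}Q\ \text{ if }j\le N,\qquad \Phi(j,j+m)\le z_{j+\bar\kappa m}.\tag{4}$$
The last inequality is Bernoulli's.

**Avalanches.** For the curve (1), pulses act affinely on the phase, a property also used in [1,5]. The variable $w=e^{-\beta E}$ decreases at speed $1-e^{-\beta}$ and is divided by $r$ at each pulse. Firing occurs when $w\le e^{-\beta}$, and resets $w$ to $1$. Let $w_0<\dots<w_{N-1}$ be the initial values.

Number the firings $0,1,2,\dots$, taking the members of an avalanche in order of decreasing state and keeping their previous order in case of ties. The cyclic order is preserved, so firings $k$ and $k+N$ belong to the same oscillator. Between them it receives a total pulse smaller than $\alpha$. Hence
$$\tau\lfloor k/N\rfloor\le\text{time of firing }k\le\lfloor k/N\rfloor+1,\qquad \tau=(1-\alpha)/\max E'.\tag{5}$$

Let $\nu(s)$ count the firings up to time $s$, and define the clock $V(s)=(1-e^{-\beta})\int_0^s r^{\nu(s')}ds'$. For each oscillator, $r^\nu w+V$ is unchanged both by free evolution and by the pulses it receives.

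Let $V_k$ be the clock at firing $k$, and let $e(k)=\min\{l>k:V_l>V_k\}$. At the end of the avalanche containing $k$, the conserved quantity of that oscillator is $z_{e(k)}+V_k$. It fires again as soon as $\nu=k+N$ and $w\le e^{-\beta}$. Since $e^{-\beta}z_{k+N}=\theta z_k$,
$$V_{k+N}=\max\{V_{k+N-1},\;V_k+z_{e(k)}-\theta z_k\}.\tag{6}$$
In the same way $V_j=\max\{V_{j-1},w_j-e^{-\beta}z_j\}$ for $0\le j<N$, with $V_{-1}=0$.

From now on the integer $t$ counts cycles. Set $x_j(t)=Q^t(1+V_{j+tN}/v)$. As $Q/v=(1-Q)\kappa$, we obtain
$$\begin{aligned}x_j(0)&=\max\{x_{j-1}(0),\,y_j\},\\ x_j(t+1)&=\max\{x_{j-1}(t+1),\;Qx_j(t)+(1-Q)\Phi(j,e_j(t))\},\end{aligned}\tag{7}$$
where $e_j(t)=\min\{l>j:x_l(t)>x_j(t)\}$. The *data* are
$$y_j=1+(w_j-e^{-\beta}z_j)/v\qquad(0\le j<N),\tag{8}$$
together with $y_j=x_j(0)$ for $j\ge N$.

**Free groups.** We shall use (7) for arbitrary data $y$, always assumed unbounded above. A *line system* is a solution of (7) on the labels $j\ge a$, with arbitrary boundary values $x_{a-1}(t)\in[-\infty,\infty)$. The physical system is a line system with $a=0$.

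The groups at cycle $t$ are the maximal intervals on which the position $x_j(t)$ is constant. We call $j$ a *leader* if $x_j(t)>x_{j-1}(t)$. Since $\Phi$ decreases in its first argument, groups never split.

The *free system of $k$* is the line system with $a=k$ and boundary values $-\infty$. In it, denote the position of $k$ by $X_k(t)$ and its group by $[k,R_k(t))$. Write
$$m_k(t)=R_k(t)-k,\qquad\Phi_k(t)=\Phi(k,R_k(t)).$$
Both are nondecreasing in $t$, and
$$X_k(0)=y_k,\qquad X_k(t+1)=QX_k(t)+(1-Q)\Phi_k(t).\tag{9}$$
Thus the position of a group relaxes towards its reach.

**Lemma 1.** *In every line system, $x_j(t)\ge X_j(t)$ and $e_j(t)\ge R_j(t)$. Both are equalities if $j>a$ is a leader at cycle $t$. Moreover*
$$R_k(t)=\min\{j>k:X_j(t)>X_k(t)\},\qquad k<j<R_k(t)\ \Rightarrow\ R_j(t)\le R_k(t).\tag{10}$$

*Proof.* A leader $j>a$ was a leader at all earlier cycles. The labels $\ge j$ have therefore evolved as in the free system of $j$, which gives the equalities.

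Suppose that $x_j(t)\ge X_j(t)$ holds for all $j$ in all line systems with data $y$, as it does at $t=0$. The label $e=e_j(t)$ is a leader, so $X_e(t)=x_e(t)>X_j(t)$. In the free system of $j$ the position of $e$ is at least $X_e(t)$, whence $R_j(t)\le e$. Then (7) and (9) give $x_j(t+1)\ge X_j(t+1)$.

Applying these statements to the free system of $k$ gives (10). ∎

**Absorption.** The next lemma expresses the obstacle created by concavity.

**Lemma 2.** *Let $i<j$ be leaders at cycle $t$, with groups of weights $\mu_i,\mu_j$. If $i$ leads the group containing $j$ at cycle $t+1$, then $\Phi(j,e_j(t))<\Phi(i,e_i(t))$ and $\mu_j<\theta\mu_i$.*

*Proof.* We have $x_j(t)>x_i(t)$ and $x_j(t+1)=x_i(t+1)$, so the first inequality follows from (7). It reads $z_j+\kappa\mu_j<z_i+\kappa\mu_i$. Now use $z_j\ge z_i+\mu_i$ and $(\kappa-1)/\kappa=\theta$. ∎

Applied to the last group absorbed by $k$ in one step, if there is one, the lemma gives
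$$z_{R_k(t+1)}\le\Phi_k(t).\tag{11}$$

### 2.2 Positive feedback

The same obstacle limits the distance over which groups influence each other. In the next two lemmas, $y$ and $y'$ are data that agree on the labels $[k,n]$, and primes refer to $y'$. The proofs are in Appendix A.

**Lemma 3.** *If $\Phi_k(t)\le z_n$, then $R_k'(s)=R_k(s)$ for $s\le t$, and $X'_k(s)=X_k(s)$ for $s\le t+1$. In particular, by (4), whether $m_k(t)<m$ depends only on the data in $[k,k+\bar\kappa m]$, whatever $t$ is.*

**Lemma 4.** *Let $e=R_k(t)$, or let $t=0$ and $k<e\le R_k(0)$. Put $\mu=z_e-z_k$. If $z_n\ge z_e+(\kappa-1)\theta\mu$, then $R'_k(t)\ge e$.*

Since $(\kappa-1)(1-\theta)=\theta$, we have
$$\Phi(k,e)=\big[z_e+(\kappa-1)\theta\mu\big]+\theta\mu.\tag{12}$$
So the reach of a group extends beyond all the data needed to guarantee its formation. This will let us place an independent zone of small groups within its reach. We now show that such a zone is then absorbed entirely.

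Call the data *bounded* if $|y_j-z_j|\le N^2$ for $0\le j<N$. The physical data are bounded. Let $t_0=O(\ln N)$ be the least integer with $Q^{t_0}N^2\le h$. For bounded data, $j<N$ and $t\ge t_0$, equation (9) gives
$$z_j-h\le X_j(t)\le\Phi_j(t)+h,\tag{13}$$
$$\Phi_j(t)\ge A\quad\Rightarrow\quad X_j(t+s)\ge A-Q^s(A-z_j+h).\tag{14}$$
Fix the constants
$$\varepsilon=\frac{\theta Q}2,\qquad\varepsilon'=\frac{\varepsilon\theta Q}{24\bar\kappa},\qquad\Lambda=2+\bar\kappa^2+\lceil2/\varepsilon'\rceil .$$
For an integer $L\ge\Lambda$ put $\ell=\ell(L)=\lfloor\varepsilon'L\rfloor$. Then $\ell\ge\varepsilon'L/2\ge1$ and $2\bar\kappa\ell\le L$.

**Lemma 5.** *For each integer $K\ge1$ there is $T_K$, independent of $N$ and $L$, with the following property. Let the data be bounded, $t\ge t_0$, $L\ge\Lambda$, $n\ge\Lambda L$ and $n+(K+1)L<N$. Suppose that*

*(S) some $k\in[n-\Lambda L,n]$ has $\Phi_k(t)\ge z_{n+\lfloor\varepsilon L\rfloor}$;*

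*(W) $m_j(t+T_K)<2\ell$ for all $n<j\le n+KL$.*

*Then some $k^*\in[n-\Lambda L,n]$ has $R_{k^*}(t+T_K)>n+KL$.*

*Proof.* Put $b=3\bar\kappa\ell h/Q$ and $G_*=b/\theta\le h\varepsilon L/8$. By (4), (13) and (W),
$$X_j(s)\le z_j+b\qquad(n<j\le n+KL,\quad t\le s\le t+T_K).$$
Work in the free system of $n-\Lambda L$, and set $G(s)=x_n(s)-z_n$.

For $A=z_{n+\lfloor\varepsilon L\rfloor}$ we have $A-z_n\ge h\varepsilon L/2$ and $A-z_k+h\le(\Lambda+2)hL/Q$. Since $x_n\ge X_k$, (14) shows that $G\ge h\varepsilon L/4$ after a bounded number of cycles. At that point $G-G_*\ge h\varepsilon L/8$.

As long as $e=e_n(s)\le n+KL$, Lemma 1 gives $x_n(s)<X_e(s)\le z_e+b$. Hence $G(s)\le hKL/Q+b$, and by (7)
$$G(s+1)\ge QG(s)+(1-Q)\kappa(z_e-z_n)\ge QG(s)+(1-Q)\kappa\,(G(s)-b).$$
Equivalently,
$$G(s+1)-G_*\ge g\,(G(s)-G_*),\qquad g=Q+(1-Q)\kappa>1 .$$
This can last at most $C+C\ln K$ cycles, which determines $T_K$. Afterwards $e_n>n+KL$, and we take for $k^*$ the leader of the group of $n$. ∎

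A sufficiently large group completes the synchronization by itself.

**Lemma 6.** *There is $\delta_0>0$ such that, if an avalanche beginning with firing $k>N$ has at least $(1-\delta_0)N$ members, synchronization is complete at most $C$ cycles later.*

*Proof.* The physical system satisfies $x_{j+N}(t)=x_j(t+1)/Q$. View the avalanche as the group $[k,e)$ at $t=0$, and take $\delta_0<1/2$. By Lemma 2 a group can be absorbed only by one with more members. So $k$, and therefore $k+N$, is a leader at every cycle.

The reach of $k$ is always at least $\Phi(k,e)$. That of a label in $[e,k+N)$ is at most $\Phi(e,k+N)$. As $\delta_0\to0$,
$$\big[\Phi(k,e)-\Phi(e,k+N)\big]/z_k\longrightarrow(\kappa-1)(1/Q-1)>0$$
uniformly in $N$. For small $\delta_0$, the difference $D(t)=x_{k+N-1}(t)-x_k(t)$ therefore satisfies
$$D(t+1)\le\max\{0,\;QD(t)-cz_k\}.$$
Also $D(0)\le x_{k+N}(0)-x_k(0)=(1/Q-1)\Phi(k,e)\le Cz_k$. Hence $D$ vanishes within $C$ cycles. ∎

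## 3 Random initial phases

### 3.1 Distribution of the gaps

Put $a_j=w_j+v$ and $a_{-1}=a_*=e^{-\beta}+v$. Define the normalized gaps $\sigma_j$ by $a_j-a_{j-1}=a_*hz_j\sigma_j$. By (8),
$$y_j=\frac{a_j-e^{-\beta}z_j}{v},\qquad y_j-y_{j-1}=\frac{hz_j}{v}\Big(a_*\sigma_j-\frac{e^{-\beta}}r\Big).\tag{15}$$

Let $P$ denote the law of the model. We compare it with a law $P_0$ under which $\sigma_0,\sigma_1,\dots$ is an infinite independent sequence and $y$ is given by (15). Under $P_0$, each $\sigma_j$ is the minimum of $N$ and an exponential variable of mean one.

These data are bounded in the sense of Section 2.2. As an infinite sequence they are almost surely unbounded above, because $a_*>e^{-\beta}$ and arbitrarily long runs with $\sigma_j\ge1$ recur.

**Lemma 7.** *For $\delta,\eta>0$ there is $B$ such that, for large $N$ and every event $H$ determined by the $\sigma_j$ with $j\le(1-\delta)N$,*
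$$P(H)\le\eta+BP_0(H),\qquad P_0(H)\le\eta+BP(H).$$

This is mutual contiguity in the sense of Le Cam. It is proved in Appendix B.

Adding a constant to $y$ does not change the free groups, and $\Phi(j+s,e+s)=r^s\Phi(j,e)$. By (15), $m_k(t)$ is therefore one and the same function of $(\sigma_{k+1},\sigma_{k+2},\dots)$ for all $k$. Under $P_0$ the free sizes are thus stationary in $k$. We shall study
$$u(L,t)=P_0\big(m_k(t)\ge L\text{ for some }0\le k<L\big),$$
which is nondecreasing in $t$.

### 3.2 Groups of all sizes

**Lemma 8.** *Let $\Lambda\le L\le N/\Lambda$ and $n\ge\Lambda L$. There is an event $S_n(L,t)$, determined by the $\sigma_j$ with $n-\Lambda L<j\le n$, such that $P_0(S_n(L,t))\ge c\,u(L,t)$. On this event, condition (S) holds whatever the other data are.*

*Proof.* On the event defining $u(L,t)$, take the first $k<L$ with $m_k(t)\ge L$, and the first $s\le t$ with $m_k(s)\ge L$. Put $e=R_k(s)$ if $s\ge1$, and $e=k+L$ if $s=0$. By (4) and (11), the weight $\mu=z_e-z_k$ satisfies
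$$hL\le\mu\le\kappa(z_{k+L}-z_k).$$
Consequently $\Phi(k,e)\le z_{k+\bar\kappa^2L}\le z_{(\Lambda-1)L}$.

Call an integer $n'$ *admissible* if
$$0\le z_{n'}-z_e-(\kappa-1)\theta\mu\le\theta\mu/2 .$$
By (4) and (12) there are at least $\theta QL/2-1\ge\theta QL/4$ admissible integers, all below $(\Lambda-1)L$. For each of them, Lemma 4 shows that all data agreeing with $y$ on $[k,n']$ satisfy
$$\Phi'_k(t)\ge z_{n'}+\theta\mu/2\ge z_{n'+\lfloor\varepsilon L\rfloor}.$$

By averaging, some fixed $n_0<\Lambda L$ is admissible with probability at least $\theta Q\,u(L,t)/(4\Lambda)$. Consider the vectors $(\sigma_1,\dots,\sigma_{n_0})$ for which a set of continuations of positive probability makes $n_0$ admissible. By Fubini's theorem they form an event of at least the same probability. Its translate by $n-n_0$ is the required event. ∎

To supply condition (W) we use a consequence of Ramsey theory, due to Alon and Feldheim [11, Theorem 2]:

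> For integers $d,J\ge1$ there is $p(d,J)>0$ such that, for every i.i.d. sequence $(B_i)$ and every measurable $f$ with values in $\{0,1\}$, the variables $Z_i=f(B_i,\dots,B_{i+d-1})$ satisfy $Z_0=\dots=Z_{J-1}$ with probability at least $p(d,J)$.

The $B_i$ may be vectors of any dimension, since a vector can be encoded measurably by one real number. The bound will therefore be the same at all scales.

**Lemma 9.** *Let $K\ge\Lambda+1$, $L\ge\Lambda$, $t\ge t_0$ and $t'=t+T_K$.*

*(i) If $(2K+1)L<N$, then, with $c$ independent of $K$,*
$$u(KL,t')\ge c\Big\lfloor\frac K{\Lambda+1}\Big\rfloor\,u(L,t)\Big[1-\frac{2K}{\varepsilon'}\,u(2\ell,t')\Big].$$

*(ii) If $(K+\Lambda+2)L<N$, there is an event $H$, determined by the $\sigma_j$ with $j\le(K+\Lambda+2)L$, such that $P_0(H)\ge c_Ku(L,t)$. Here $c_K>0$ depends only on $K,\alpha,\beta$. For all bounded data with gaps in $H$, some $k\le\Lambda L$ has $m_k(t')\ge KL$. In particular $u(KL,t')\ge c_Ku(L,t)$.*

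*Proof.* Write $S_n=S_n(L,t)$, and let $W_n$ be the event (W). By Lemma 3, $W_n$ is determined by the $\sigma_j$ with $n<j\le n+(K+1)L$. It is therefore independent of $S_n$. Its probability $q$ does not depend on $n$, and
$$P_0(S_n\cap W_n)\ge c\,u(L,t)\,q.\tag{16}$$
On $S_n\cap W_n$, Lemma 5 gives a label in $[n-\Lambda L,n]$ whose free size at cycle $t'$ exceeds $KL$.

(i) Covering $KL$ labels by intervals of length $2\ell$ gives $q\ge1-(2K/\varepsilon')u(2\ell,t')$. Take
$$n_i=\Lambda L+i(\Lambda+1)L<KL,\qquad 0\le i<\lfloor K/(\Lambda+1)\rfloor .$$
The events $S_{n_i}\cap W_{n_i}$ are disjoint: for $i'>i$, the large free group produced at $n_{i'}$ violates $W_{n_i}$. Each of them implies the event defining $u(KL,t')$. Summing (16) proves (i).

(ii) Let $Z_i=1$ if some $k\in[i\ell,(i+1)\ell)$ has $m_k(t')\ge2\ell$, and $Z_i=0$ otherwise. By Lemma 3, $Z_i$ is a fixed function of $2\bar\kappa+1$ consecutive blocks of $\ell$ gaps. Let $J=\lceil KL/\ell\rceil\le2K/\varepsilon'+1$. By the theorem of Alon and Feldheim, $Z_0=\dots=Z_{J-1}$ has probability at least some $p>0$ depending only on $K,\alpha,\beta$.

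If these variables all vanish with probability at least $p/2$, then $q\ge p/2$. We then take $H=S_{\Lambda L}\cap W_{\Lambda L}$ and use (16).

Otherwise take $H=\{Z_0=\dots=Z_{J-1}=1\}$, which has probability at least $p/2$ and is determined by the gaps up to $(K+2)L$. On $H$, each of the $J$ blocks contains a label whose free group covers the whole next block. By the nesting property (10), the free group starting in the first block extends through all of them and through one more block. Its size is at least $J\ell\ge KL$. ∎

Part (ii) always allows a passage to a larger scale, at the cost of a constant factor. Part (i) recovers this factor whenever large groups are rare. Together they exclude a halt of the growth.

**Proposition 10.** *There are $c_1>0$ and $t_1=O(\ln N)$, with $t_1\ge t_0$, such that $u(L,t_1)\ge c_1$ for all $\Lambda\le L\le c_1N$.*

*Proof.* Choose $K_0$ so that $c\lfloor K_0/(\Lambda+1)\rfloor\ge4$ in Lemma 9(i).

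By (15), $m_0(0)\ge\Lambda$ whenever $\sigma_1,\dots,\sigma_\Lambda\le e^{-\beta}/(ra_*)$. So $u(\Lambda,t_0)$ is bounded below independently of $N$. Fix $\eta>0$ smaller than this bound and smaller than $\varepsilon'/(4K_0)$. Call $(L,t)$ *good* if $L\ge\Lambda$, $t\ge t_0$ and $u(L,t)\ge\eta$.

We claim that a good pair $(L,t)$ with $L\le cN$ yields a good pair $(L',t')$ with $2L\le L'\le CL$ and $t'\le t+C$. Put
$$L_i=(\Lambda+1)K_0^iL,\qquad s_i=t+T_{\Lambda+1}+iT_{K_0}.$$
Lemma 9(ii) gives $u(L_0,s_0)\ge\eta_1:=c_{\Lambda+1}\eta$. Fix $I$ with $2^I\eta_1>1$. For $L\le cN$ with $c$ small, Lemma 9 applies at all the scales $L_i$ with $i\le I$.

Suppose that $u(2\ell(L_i),s_{i+1})<\eta$ for every $i<I$. Then Lemma 9(i) gives $u(L_{i+1},s_{i+1})\ge2u(L_i,s_i)$ for every $i<I$. Hence $u(L_I,s_I)>1$, which is impossible. One of the pairs $(2\ell(L_i),s_{i+1})$ is therefore good. Since $2\ell(L_i)\ge\varepsilon'L_i\ge2L$, the claim follows.

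Iterate the claim from $(\Lambda,t_0)$. There are at most $\log_2N$ steps. Thus for every $\Lambda\le L\le cN$ there is a good pair $(L',t')$ with $L\le L'\le CL$ and $t'\le t_1:=t_0+\lceil C\ln N\rceil$. Finally, $u(L',t')\le\lceil L'/L\rceil\,u(L,t_1)$ by stationarity. ∎

### 3.3 Proof of synchronization

**Complete synchronization (a).** Choose a fixed $K\ge\Lambda+1$ so large that
$$\frac K{K+\Lambda+3}>1-\delta_0,\qquad\frac1{K+\Lambda+3}\le c_1,$$
and put $L=\lfloor N/(K+\Lambda+3)\rfloor$. Let $H$ be the event of Lemma 9(ii) with $t=t_1$. Proposition 10 gives $P_0(H)\ge c_Kc_1$. The event involves only the gaps up to a fixed fraction of $N$ smaller than one. Lemma 7, with $\eta=c_Kc_1/2$, therefore gives $P(H)\ge c$.

On $H$, the physical data have a free group of size at least $KL\ge(1-\delta_0)N$ at cycle $t_1+T_K$. By Lemma 1, it is contained in an actual avalanche. Lemma 6 and (5) then give complete synchronization by time $C\ln N$.

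**Macroscopic groups (b).** Let $I$ be a large integer, to be fixed below, and let $D=\lceil4\Lambda/\varepsilon\rceil$. Put $L_i=D^{i-1}\lfloor\lambda_1N\rfloor$ for $1\le i\le I$. Choose $\lambda_1>0$ so small that $L_I\le c_1N$ and $2\Lambda L_I\le\delta N/4$.

For a label $j\in[\delta N/4,(1-\delta/4)N]$, put $n_i=j-\lfloor\varepsilon L_i/2\rfloor$. Then $n_{i+1}\le n_i-\Lambda L_i$, so the events $S_{n_i}(L_i,t_1)$ are independent under $P_0$. Call $j$ *bad* if none of them occurs. By Lemma 8 and Proposition 10, this has probability at most $(1-cc_1)^I$.

By Markov's inequality, the $P_0$-probability of more than $\delta N/3$ bad labels is at most $3(1-cc_1)^I/\delta$. By Lemma 7 we can fix $I$ so that the $P$-probability of this event is at most $\delta$.

If $j$ is not bad, some $k\le j$ has $\Phi_k(t_1)\ge z_{j+d}$, where $d=\lfloor\varepsilon L_1/2\rfloor$. At cycle $t_2=t_1+t_0$, Lemma 1 and (14) give
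$$x_j(t_2)\ge z_{j+d}-h .$$
If the group of $j$ contains the label $0$, its size is at least $\delta N/4$. Otherwise let $i\ge1$ be its leader and $m$ its size. By Lemma 1, (13) and (4),
$$x_j(t_2)=X_i(t_2)\le z_{i+\bar\kappa m}+h .$$
The two inequalities imply $m\ge(d-2)/\bar\kappa$. In both cases the size is at least $\lambda N$ for a suitable $\lambda>0$.

The labels $0,\dots,N-1$ represent all the oscillators, and at most $\delta N$ of them have been excluded. Since $t_2=O(\ln N)$ does not depend on $\delta$, statement (b) follows from (5).

**Duration of the transient (c).** Write $x_k=x_k(0)$ for all $k\ge0$. Equation (6) becomes
$$x_{k+N}=\max\{x_{k+N-1},\;x_k+(1/Q-1)\Phi(k,e(k))\}.\tag{17}$$
Let $\Delta=\max_{j<N}|y_j-z_j|$. Since $\Phi(k,e(k))\ge z_k$, induction gives $x_k\ge z_k-\Delta$ for all $k$.

Put $\Delta_t=(5\kappa)^t(\Delta+h)$. We claim that $x_k\le z_k(1+\Delta_t)$ for $k<(t+1)N$. This holds for $t=0$. If it holds for $t$, then $z_{e(k)-1}-\Delta\le x_{e(k)-1}=x_k$ gives
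$$z_{e(k)}\le z_k(1+5\Delta_t)\qquad(k<(t+1)N).\tag{18}$$
Inserting this in (17) proves the claim for $t+1$.

By (18), avalanches beginning in the first $t+1$ cycles have at most $5\Delta_t/h$ members. Now $y_j-z_j=(a_j-a_*z_j)/v$, so the estimate (19) of Appendix B gives $\Delta\le N^{-2/5}$ with probability tending to one. The sizes are then at most $C(5\kappa)^tN^{3/5}$, which is less than $N^{3/4}$ for $t\le c\ln N$. Together with (5) this proves (c). ∎

## 4 Conclusion

For the evolution functions (1), no amount of concavity defeats the positive feedback proposed in [2]. The asynchronous state attracts in the mean-field equation, yet a finite population drawn from it condenses into macroscopic groups in a time of order $\ln N$. The limits of large population and of long time therefore do not commute.

The constant in (a) comes from a Ramsey bound and is extremely small. We have shown that the probability of complete synchronization does not vanish as $N\to\infty$, but we have not determined its value or proved the quantitative estimate of [2].

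Two hypotheses differ from those of the simulations in [2]. The logarithmic curve makes the return map (7) exact, and the density (2) makes the normalized gaps asymptotically stationary. Our proof does not cover power-law curves, nor uniform initial phases at fixed concavity.

## APPENDIX A: RANGE OF INFLUENCE OF THE DATA

*Proof of Lemma 3.* We use induction on $t$, for all $k\le n$ and symmetrically in $y,y'$. The statement about positions follows from the one about $R_k$ by (9). For $t=0$ the hypothesis gives $R_k(0)\le n$, and (10) gives the result.

Suppose that $\Phi_k(t+1)\le z_n$. Then $\Phi_k(t)\le z_n$, so $R_k(t)$ and $X_k(t+1)$ are the same for both data. In the free system of $k$, the leaders after $k$ at cycle $t$ are
$$j_1=R_k(t),\qquad j_{i+1}=R_{j_i}(t).$$
By (10), $R_k(t+1)$ is the first $j_i$ with $X_{j_i}(t+1)>X_k(t+1)$.

Examine these leaders in turn, and suppose that the same $j_i$ has been reached for both data. If $\Phi_{j_i}(t)\le z_n$ for either of them, the induction hypothesis shows that $X_{j_i}(t+1)$ and $j_{i+1}$ are the same for both. Both searches then stop, or both move on to the same label. Otherwise $\Phi_{j_i}(t)>z_n\ge\Phi_k(t)$ for both data. As $X_{j_i}(t)>X_k(t)$, equation (9) shows that both searches stop at $j_i$. Hence $R'_k(t+1)=R_k(t+1)$. ∎

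*Proof of Lemma 4.* We have $n\ge e$, so the case $t=0$ follows from (10). Otherwise we show by induction that $R'_k(s)\ge R_k(s)$ for all $s\le t$. This holds for $s=0$. If it holds up to some $s<t$, then $X'_k(s+1)\ge X_k(s+1)$ by (9).

For the data $y$, the interval $[R_k(s),R_k(s+1))$ is a union of groups $[j,R_j(s))$ absorbed by $k$. By Lemma 2 each has weight less than $\theta\mu$, so
$$\Phi_j(s)\le z_e+(\kappa-1)\theta\mu\le z_n .$$
Lemma 3 gives $R'_j(s)=R_j(s)$ and $X'_j(s+1)=X_j(s+1)$. Every $l\in[j,R_j(s))$ thus lies below $R'_j(s+1)$, and by (10)
$$X'_l(s+1)\le X'_j(s+1)=X_j(s+1)\le X_k(s+1)\le X'_k(s+1).$$
So $R'_k(s+1)$ is none of these labels. It is at least $R'_k(s)\ge R_k(s)$, and therefore at least $R_k(s+1)$. ∎

## APPENDIX B: COMPARISON OF THE INITIAL DISTRIBUTIONS

We prove Lemma 7. Let $n=\lfloor(1-\delta)N\rfloor+1$, and consider $\sigma_0,\dots,\sigma_{n-1}$. Removing the truncation in $P_0$ changes probabilities by at most $Ne^{-N}$, so we may take these variables to be exponential. Write
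$$a_j=a_*z_{j+1}(1+\xi_j),\qquad\xi_{-1}=0 .$$

We have $1+v=a_*e^\gamma$. By (2), under $P$ the variables $U_j=\gamma^{-1}\ln(a_j/a_*)$ are the order statistics of $N$ independent uniform variables on $[0,1]$. Kolmogorov's theorem on the empirical distribution function gives
$$\max_{j<N}|\xi_j|=O(N^{-1/2})\quad\text{in probability.}\tag{19}$$
Under $P_0$, the sequence $a_j-a_*z_{j+1}=a_*h\sum_{i\le j}z_i(\sigma_i-1)$ is a martingale with variance $O(1/N)$ for $j<N$. By Kolmogorov's maximal inequality, (19) holds under $P_0$ as well.

The density of $(U_0,\dots,U_{n-1})$ under $P$ is $\frac{N!}{(N-n)!}(1-U_{n-1})^{N-n}$ on the ordered region. Changing variables to the gaps gives, for $U_{n-1}<1$,
$$\frac{dP}{dP_0}=\frac{N!}{(N-n)!}\,(1-U_{n-1})^{N-n}\Big(\frac{h}{r\gamma}\Big)^{n}\prod_{j<n}\frac{e^{\sigma_j}}{1+\xi_j}.$$
Put $\xi=\xi_{n-1}$. We have
$$\sigma_j=1+\xi_j+\frac{\xi_j-\xi_{j-1}}h,\qquad U_{n-1}=\frac nN+\frac{\ln(1+\xi)}\gamma .$$
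Therefore
$$\begin{aligned}\ln\frac{dP}{dP_0}={}&\ln\Big[\frac{N!}{(N-n)!}\,e^n\Big(1-\frac nN\Big)^{N-n}\Big(\frac h{r\gamma}\Big)^n\Big]+\sum_{j<n}\big(\xi_j-\ln(1+\xi_j)\big)\\&+\frac\xi h+(N-n)\ln\Big(1-\frac{N\ln(1+\xi)}{\gamma(N-n)}\Big).\end{aligned}$$

The first term is bounded, by Stirling's formula and $h/(r\gamma)=N^{-1}(1+O(1/N))$. The sum is $O(N\max_j\xi_j^2)$. In the second line the terms $\pm N\xi/\gamma$ cancel, leaving $O(|\xi|+N\xi^2)$. The constants here may depend on $\delta$.

By (19), for large $N$ the ratio $dP/dP_0$ therefore lies in a fixed interval $[1/B,B]$, outside a set of probability at most $\eta/2$ under both laws. This proves Lemma 7. ∎
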